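\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed Minimal Hypersurfaces]{Closed Minimal Hypersurfaces in $\Sp^5(1)$ with Constant Third Mean Curvature and Gauss-Kronecker Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We classify the closed minimal hypersurfaces of $\Sp^5(1)$ with constant third mean curvature and constant Gauss-Kronecker curvature $\K$, making no assumption on the scalar curvature. Besides the four isoparametric hypersurfaces there is exactly one further family, which is countably infinite. Its members are $SO(3)$-invariant and austere, satisfy $\K=1$, and are not embedded. This completes the classification of closed minimal hypersurfaces of $\Sp^5(1)$ with two constant curvature functions. We also show that, in every even dimension $n\ge4$, a closed minimal hypersurface with constant nonzero Gauss-Kronecker curvature need not be isoparametric.

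\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $M^n$ be a closed minimal hypersurface of the unit sphere $\Sp^{n+1}(1)$, with principal curvatures $\lambda_1,\dots,\lambda_n$. Put
\[
S=\sum_i\lambda_i^2,\qquad f_3=\sum_i\lambda_i^3,\qquad \K=\lambda_1\cdots\lambda_n .
\]
The scalar curvature is $n(n-1)-S$, and $f_3$ is a constant multiple of the third mean curvature. The strong form of Chern's conjecture predicts that $M$ is isoparametric as soon as $S$ is constant. More generally, one asks which curvature functions must be constant for all the $\lambda_i$ to be constant.

For $n=3$ the answer is known. Chern's conjecture was proved by de Almeida and Brito \cite{AB2} and Chang \cite{Ch}. For the Gauss-Kronecker curvature one has the following result.

\begin{theorem}[de Almeida--Brito \cite{AB1}, Ramanathan \cite{R}]\label{thm:ABR}
A closed minimal hypersurface of $\Sp^4(1)$ with constant $\K\ne0$ is a Clifford torus.
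\end{theorem}

De Almeida, Brito and Sousa \cite{ABS} went on to study closed hypersurfaces of $\Sp^4(1)$ on which any two of the mean, scalar and Gauss-Kronecker curvatures are constant. By the recent preprint \cite{Two}, such a hypersurface is isoparametric unless it is minimal with $\K\equiv0$.

For $n=4$, the principal curvatures of a minimal hypersurface are determined by the three functions $S$, $f_3$ and $\K$. The corresponding question is therefore the following.

\begin{problem}\label{prob}
Classify the closed minimal hypersurfaces of $\Sp^5(1)$ on which two of the functions $S$, $f_3$, $\K$ are constant.
\end{problem}

Deng, Gu and Wei \cite{DGW} treated the case where $S$ is constant and $f_3=0$. Constant $S\le12$ and constant $f_3$ are covered by Tang and Yan \cite{TY} and by Spruck and Xiao \cite{SX}. Two of the three cases of Problem \ref{prob} were then solved in 2026.

\begin{theorem}[He--Xu--Zhao \cite{HXZ}]\label{thm:HXZ}
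A closed minimal hypersurface of $\Sp^5(1)$ with constant $S$ and constant $f_3$ is isoparametric.
\end{theorem}

\begin{theorem}[Deng--Kou \cite{DK}, Ge--Liu--Luo--Yan \cite{GLLY}]\label{thm:DK}
A closed minimal hypersurface of $\Sp^5(1)$ with constant $S$ and constant $\K$ is isoparametric.
\end{theorem}

In the third case the scalar curvature is allowed to vary. Simons' identity then no longer fixes the length of the covariant derivative of the second fundamental form, and the curvature term of the de Almeida--Brito integral formula need not have a sign.

\subsection{Main Results}

We solve the third case of Problem \ref{prob}. The answer is different from that of the other two.

Let $SO(3)$ act diagonally on $\mathbb R^6=\mathbb R^3\oplus\mathbb R^3$. By the method of Hsiang and Lawson \cite{HL}, the invariant minimal hypersurfaces of $\Sp^5(1)$ correspond to geodesics of a rotationally symmetric metric on a disc. Up to congruence, the complete ones that avoid the singular orbits form a family $M_c$, $0<c\le\frac12$, described in Section \ref{sec:ex}. The member $M_{1/2}$ is Cartan's minimal hypersurface. For $c<\frac12$, the hypersurface $M_c$ closes up exactly when
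\begin{equation}\label{eq:Phi}
\Phi(c)=\int_{w_-}^{w_+}\frac{c\,dw}{w\sqrt{1-w}\,\sqrt{w(1-w)-c^2}},\qquad w_\pm=\tfrac12\pm\sqrt{\tfrac14-c^2},
\end{equation}
is a rational multiple of $\pi$. The range of $\Phi$ is $(\pi,\sqrt2\pi)$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M^4$ be a closed connected oriented minimal hypersurface immersed in $\Sp^5(1)$. Then $f_3$ and $\K$ are both constant if and only if the image of $M^4$ is congruent to one of the following:
\begin{enumerate}
\item an equator;
\item a Clifford torus $\Sp^1(\frac12)\times\Sp^3(\frac{\sqrt3}2)$ or $\Sp^2(\frac{\sqrt2}2)\times\Sp^2(\frac{\sqrt2}2)$;
\item Cartan's minimal hypersurface;
\item a hypersurface $M_c$ with $0<c<\frac12$ and $\Phi(c)\in\pi\mathbb Q$.
\end{enumerate}
The hypersurfaces in \textup{(4)} form infinitely many congruence classes. Each is an immersed $SO(3)\times\Sp^1$ with $f_3=0$, $\K=1$ and nonconstant $S$, and none is embedded.
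\end{theorem}

Together with Theorems \ref{thm:HXZ} and \ref{thm:DK}, this answers Problem \ref{prob} in full.

\begin{corollary}\label{cor}
Let $M^4$ be a closed connected oriented minimal hypersurface of $\Sp^5(1)$ on which two of $S$, $f_3$, $\K$ are constant. Then $M^4$ is isoparametric or its image is congruent to some $M_c$. If $M^4$ is embedded, it is isoparametric.
\end{corollary}

The principal curvatures of $M_c$ have the form $\pm\lambda$, $\pm1/\lambda$. Hence the hypersurfaces in (4) are closed, non-isoparametric, austere hypersurfaces with nondegenerate Gauss map. They show that constancy of $S$ cannot be dropped from Theorem \ref{thm:HXZ} or Theorem \ref{thm:DK}, nor replaced there by constancy of the remaining function. Since $S$ varies on them, they do not contradict Chern's conjecture. The same construction shows that Theorem \ref{thm:ABR} has no analogue in even dimensions $n\ge4$.

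\begin{theorem}\label{thm:higher}
For each $d\ge3$, the sphere $\Sp^{2d-1}(1)$ contains infinitely many pairwise noncongruent closed immersed minimal hypersurfaces with $\K\equiv(-1)^{d-1}$ and nonconstant scalar curvature.
\end{theorem}

As minimal hypersurfaces these examples belong to the theory of \cite{HL}, and their profile curves are those of Otsuki \cite{O}. We have not found their curvature properties in the literature.

The classification has a global part and a local part. The global part shows that $f_3=0$ and $\K=1$ whenever $S$ is not constant. It uses the 3-forms of de Almeida--Brito type \cite{AB2,SX}, written here as vector fields. As in \cite{DK,GLLY}, we multiply them by weights depending on the principal curvatures, and as in \cite{AB2,TY,SX,DK} we cut off near the points where two principal curvatures meet. One of our three weights is taken from \cite{DK}. The other two are chosen so that the variable scalar curvature drops out of the integrand. When $f_3=0$ and $\K=1$ these two integrands vanish, and the local part takes over. It shows that the hypersurface is determined by the maximum value of $S$.

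Section \ref{sec:basic} contains the divergence formula. Section \ref{sec:ex} describes the invariant hypersurfaces and proves Theorem \ref{thm:higher}. Sections \ref{sec:global} and \ref{sec:local} carry out the global and local parts, and Section \ref{sec:proof} assembles the proof of the Main Theorem.

\section{Basic formulas and weighted vector fields}\label{sec:basic}

Let $M^4$ be an oriented minimal hypersurface of $\Sp^5(1)$, with principal curvatures $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$. Put $t=-S/2$ and $s=f_3/3$. By Newton's identities,
\begin{equation}\label{eq:p}
p(z):=\prod_i(z-\lambda_i)=z^4+tz^2-sz+\K .
\end{equation}
Reversing the unit normal changes the sign of $s$ and preserves $t$ and $\K$.

For the rest of this section we work on the open set where the $\lambda_i$ are distinct. Let $e_i$ be a local orthonormal principal frame, with coframe $\omega_i$ and connection forms $\omega_{ij}$. The structure equations are
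\begin{equation}\label{eq:structure}
\begin{gathered}
d\omega_i=\sum_j\omega_{ij}\wedge\omega_j,\qquad
d(\lambda_i\omega_i)=\sum_j\omega_{ij}\wedge\lambda_j\omega_j,\\
d\omega_{ij}=\sum_m\omega_{im}\wedge\omega_{mj}-(1+\lambda_i\lambda_j)\,\omega_i\wedge\omega_j .
\end{gathered}
\end{equation}
The components $h_{ijk}$ of the covariant derivative of the second fundamental form are totally symmetric, and
\begin{equation}\label{eq:hijk}
d\lambda_i=\sum_kh_{iik}\omega_k,\qquad (\lambda_i-\lambda_j)\,\omega_{ij}=\sum_kh_{ijk}\omega_k\quad(i\ne j).
\end{equation}
For $i\neq j$ set
\[
F_{ij}=\omega_{ij}(e_j)=\frac{e_i(\lambda_j)}{\lambda_i-\lambda_j},\qquad Y_{ij}=F_{ij}e_i+F_{ji}e_j .
\]
The vector field $Y_{ij}$ does not depend on the signs of the frame vectors, so it is globally defined on this open set.

\begin{lemma}\label{lem:Yij}
For $i\neq j$,
\[
\diver Y_{ij}=-(1+\lambda_i\lambda_j)+\sum_{m\ne i,j}\Big(F_{ij}F_{im}+F_{ji}F_{jm}-F_{mi}F_{mj}+\frac{2h_{ijm}^2}{(\lambda_m-\lambda_i)(\lambda_m-\lambda_j)}\Big).
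\]
\end{lemma}

\begin{proof}
Write $\Sigma=\sum_{m\ne i,j}h_{ijm}^2/((\lambda_m-\lambda_i)(\lambda_m-\lambda_j))$. By \eqref{eq:hijk},
\[
\omega_{ij}([e_i,e_j])=-F_{ij}^2-F_{ji}^2+\Sigma,\qquad
\sum_m(\omega_{im}\wedge\omega_{mj})(e_i,e_j)=\Sigma-\sum_{m\ne i,j}F_{mi}F_{mj}.
\]
Evaluating the last equation of \eqref{eq:structure} on $(e_i,e_j)$ therefore gives
\[
e_iF_{ij}+e_jF_{ji}+F_{ij}^2+F_{ji}^2=-(1+\lambda_i\lambda_j)+2\Sigma-\sum_{m\ne i,j}F_{mi}F_{mj}.
\]
Now use $\diver e_i=\sum_{m\ne i}F_{im}$.
\end{proof}

\begin{definition}\label{def:Y}
Let $w(y,z)=c_0+c_1(y+z)+c_2yz$, with constant coefficients. For $\{i,j,l,m\}=\{1,2,3,4\}$ put $W_{ij}=w(\lambda_l,\lambda_m)$, and define
\[
Y=\sum_{i<j}W_{ij}Y_{ij}.
\]
\end{definition}

The choice $w=yz$ gives $W_{ij}=\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2-S/2$, which is the weight of Deng and Kou \cite{DK}.

\begin{lemma}\label{lem:divY}
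We have
\[
\diver Y=-c_0(6+t)-3c_1s-c_2(t+6\K)+\sum_kQ_k,\qquad
Q_k=\sum_{\substack{j<l\\ j,l\ne k}}W_{jl}F_{kj}F_{kl}.
\]
\end{lemma}

\begin{proof}
The first three terms equal $-\sum_{i<j}W_{ij}(1+\lambda_i\lambda_j)$. For the others, linearity allows us to assume that $w=(y-r)(z-r)$ for a constant $r$. Put $a_i=\lambda_i-r$, so that $W_{ij}=a_la_m$.

Let $l$ be the index different from $i,j,m$. By Lemma \ref{lem:Yij}, the coefficient of $h_{ijm}^2$ in $\diver Y$ is
\[
2a_l\sum_{\mathrm{cyc}}\frac{a_m}{(a_m-a_i)(a_m-a_j)}=0 .
\]
Next let $\{j,k,l,m\}=\{1,2,3,4\}$. Lemma \ref{lem:Yij} contributes $a_la_m+a_ja_m-a_ka_m$ to the coefficient of $F_{kj}F_{kl}$. Since $e_k(a_l)=(a_k-a_l)F_{kl}$, the derivatives of the weights contribute $a_m(a_k-a_l)+a_m(a_k-a_j)$. The total is $a_ka_m=W_{jl}$.
\end{proof}

\section{Invariant hypersurfaces have constant Gauss-Kronecker curvature}\label{sec:ex}

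Let $d\ge3$. View $\Sp^{2d-1}(1)$ as the unit sphere in the space of real $d\times2$ matrices, with $SO(d)$ acting by left multiplication. The matrices that vanish below the second row form a great sphere $\Sp^3$, and we treat them as $2\times2$ matrices.

Let $J$ be the rotation of $\mathbb R^2$ by $\pi/2$. Left multiplication by $e^{\phi J}$ is a Hopf action on $\Sp^3$. Its quotient is a sphere with metric
\[
g_0=\tfrac14(d\varrho^2+\sin^2\varrho\,d\varphi^2),\qquad \cos\varrho=2\det Z\quad(Z\in\Sp^3).
\]
By polar decomposition, the $SO(d)$-orbits of matrices of rank two correspond bijectively to the points of the hemisphere $\mathbb D=\{\varrho<\pi/2\}$. An immersed curve $\gamma$ in $\mathbb D$ thus sweeps out an immersed hypersurface $M_\gamma$. It is the product of the domain of $\gamma$ with the Stiefel manifold of $2$-frames in $\mathbb R^d$. The rotations of $\mathbb D$ are induced by right multiplication by $SO(2)$, so rotated curves give congruent hypersurfaces.

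\begin{lemma}\label{lem:charpoly}
Let $\nu$ be a unit normal of $\gamma$ in $(\mathbb D,g_0)$, let $\beta$ be the geodesic curvature of $\gamma$, and put $\alpha=-\nu(\log\cos\varrho)$. The shape operator $A$ of $M_\gamma$ has characteristic polynomial
\[
(z^2-\alpha z-1)^{d-2}(z^2-\beta z-1).
\]
In particular $\K=(-1)^{d-1}$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
It suffices to compute at a point $Z\in\Sp^3$ with $\det Z>0$. The unit normal $N$ at $Z$ is the horizontal lift of $\nu$. The matrices $Z,JZ,N,JN$ form an orthonormal basis of the $2\times2$ matrices. On this space $\det$ is a trace-free quadratic form, and $\det J=1$. Hence $\det N=-\det Z$.

The tangent space of $M_\gamma$ is spanned by $JZ$, by $JN$, and by the matrices whose first two rows vanish. Invariance gives $A(\Xi Z)=-\Xi N$ for all $\Xi\in\mathfrak{so}(d)$. Consequently $A$ acts on each of the last $d-2$ rows by $\xi\mapsto-\xi Z^{-1}N$. This map has determinant $-1$ and trace $-\tr(Z^{-1}N)=\alpha$.

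The plane spanned by $JZ$ and $JN$ is then also invariant under $A$. We have $A(JZ)=-JN$. Moreover $\langle A(JN),JN\rangle=\beta$, because $\pm JN$ is the horizontal lift of the unit tangent of $\gamma$. So $A$ has determinant $-1$ and trace $\beta$ on this plane.
\end{proof}

Thus $M_\gamma$ is minimal exactly when $\beta=-(d-2)\alpha$, that is, when $\gamma$ is a geodesic of $(\cos\varrho)^{2(d-2)}g_0$. Let $\psi\in[0,\pi/2]$ be the angle between $\gamma$ and the circles of latitude. Clairaut's relation reads
\[
\cos^{d-2}\varrho\,\sin\varrho\,\cos\psi=c .
\]
For $c>0$ we write $M_c$ for the hypersurface generated by a complete geodesic with this constant. Since $|\nu(\varrho)|=2\cos\psi$, on $M_c$ we have
\begin{equation}\label{eq:Sc}
|\alpha|=\frac{2c}{\cos^{d-1}\varrho},\qquad S=2(d-1)+(d-1)(d-2)\alpha^2 .
\end{equation}

For the largest possible $c$ the geodesic is a circle of latitude. For smaller $c>0$, the function $\varrho$ oscillates periodically between the two solutions $\varrho_-<\varrho_+$ of $\cos^{d-2}\varrho\sin\varrho=c$. The angle $\varphi$ is monotone and advances by a fixed amount $\Phi(c)$ in each period. The geodesic is closed if $\Phi(c)\in\pi\mathbb Q$, and otherwise it is dense in the annulus $\varrho_-\le\varrho\le\varrho_+$. By \eqref{eq:Sc}, $S$ is not constant, and its extreme values occur at $\varrho_\pm$, where $|\alpha|=2\tan\varrho_\pm$. In particular, the maximum of $S$ determines $c$.

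\begin{lemma}\label{lem:period}
Let $d=3$. Then $M_c$ has $f_3=0$ and $\K=1$. The function $\Phi$ is given by \eqref{eq:Phi} and maps $(0,\frac12)$ onto $(\pi,\sqrt2\pi)$. If $c<\frac12$ and $M_c$ is closed, then $M_c$ has transversal self-intersections.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:charpoly}, the characteristic polynomial is $z^4-(2+\alpha^2)z^2+1$. Formula \eqref{eq:Phi} follows from Clairaut's relation with $w=\sin^2\varrho$. Write it as $\Phi=\int(1-w)^{-1/2}dm$, where
\[
dm=\frac{c\,dw}{w\sqrt{(w_+-w)(w-w_-)}},\qquad w_-+w_+=1,\quad w_-w_+=c^2 .
\]
Elementary integration gives
\[
\int dm=\pi,\qquad \int w\,dm=c\pi,\qquad \int\frac{dm}{1-w}=2\pi .
\]
So $\Phi>\pi$, and the Cauchy--Schwarz inequality yields $\Phi<\sqrt2\pi$ and
\[
\Phi-\pi\le\int\frac{w\,dm}{\sqrt{1-w}}\le\Big(\int w\,dm\Big)^{1/2}\Big(\int\frac{w\,dm}{1-w}\Big)^{1/2}=\pi\sqrt c .
\]
Hence $\Phi\to\pi$ as $c\to0$. As $c\to\frac12$ we have $w_\pm\to\frac12$, so $\Phi\to\sqrt2\pi$. Continuity gives the range.

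If $\Phi=2\pi\ell/\ell'$ in lowest terms, the closed geodesic winds $\ell$ times around the pole. Since $\frac12<\ell/\ell'<1$, we have $\ell\ge2$. The geodesic is therefore not simple, and it crosses itself transversally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemma \ref{lem:charpoly} and the discussion after \eqref{eq:Sc}, we need only know that $\Phi(c)\in\pi\mathbb Q$ for infinitely many $c$. For $d=3$ this is Lemma \ref{lem:period}. In general, the geodesics of $(\cos\varrho)^{2(d-2)}g_0$ are the profile curves of the minimal rotational hypersurfaces of $\Sp^d(1)$. Otsuki \cite{O} proved that there are infinitely many noncongruent closed ones.
\end{proof}

\section{Nonconstant scalar curvature forces $f_3=0$ and $\K=1$}\label{sec:global}

The goal of this section is the following result.

\begin{theorem}\label{thm:global}
Let $M^4$ be a closed connected oriented minimal hypersurface of $\Sp^5(1)$ with constant $f_3$ and constant $\K$. If $S$ is not constant, then $f_3=0$ and $\K=1$.
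\end{theorem}

We keep these hypotheses throughout the section, and we first dispose of $\K=0$. A theorem of Ferus \cite{F} (see also \cite[Chapter 7]{DT}) states the following. If the shape operator of a complete hypersurface of $\Sp^{n+1}(1)$ has minimal nullity $\nu_0$ with $0<\nu_0<n$, then $\nu_0\le\rho(n-\nu_0)-1$, where $\rho$ is the Radon--Hurwitz number. Since $\rho(1)=\rho(3)=1$ and $\rho(2)=2$, this is impossible for $n=4$. So $\K=0$ would make $M^4$ totally geodesic and $S$ constant. From now on, $\K\ne0$.

\subsection{The gradient terms}

In \eqref{eq:p} only the coefficient $t$ varies. Write $t_k=e_k(t)$. Where the principal curvatures are distinct, differentiating $p(\lambda_j)=0$ gives
\begin{equation}\label{eq:F}
e_k(\lambda_j)=-\frac{\lambda_j^2\,t_k}{p'(\lambda_j)},\qquad
F_{kj}=\frac{\lambda_j^2\,t_k}{(\lambda_j-\lambda_k)\,p'(\lambda_j)} .
\end{equation}
Put $\mathscr D=\prod_{i<j}(\lambda_i-\lambda_j)^2$ and $y_k=\K/\lambda_k$.

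\begin{lemma}\label{lem:Q}
The terms $Q_k$ of Lemma \ref{lem:divY} are
\[
Q_k=-\frac{t_k^2}{\mathscr D}\Big((c_0+c_1\lambda_k)T_0+(c_1+c_2\lambda_k)T_1\Big),
\]
where
\[
\lambda_kT_0=s\big(4\K\lambda_k^2+(s-y_k)(s-4y_k)\big),\qquad T_1=s\,y_k(s+8y_k).
\]
\end{lemma}

\begin{proof}
Fix $k$, and put $x=\lambda_k$ and $q(z)=p(z)/(z-x)$. Let $j,l,m$ run over the other three indices, and write $q_m=q'(\lambda_m)$. Then $p'(\lambda_j)=(\lambda_j-x)q_j$ and $q(x)^2q_jq_lq_m=-\mathscr D$. By \eqref{eq:F},
\[
F_{kj}F_{kl}=-\frac{t_k^2}{\mathscr D}\,\lambda_j^2\lambda_l^2(\lambda_m-x)^2q_m .
\]
Since $W_{jl}=w(x,\lambda_m)$, the formula for $Q_k$ holds with
\[
T_r=\sum_m\lambda_m^r\,(\sigma_3-x\lambda_j\lambda_l)^2q_m\qquad(r=0,1),
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of the roots of $q$. We use the identities
\begin{align*}
\sum_mq_m&=\sigma_1^2-3\sigma_2, &\sum_m\lambda_mq_m&=\sigma_1^3-4\sigma_1\sigma_2+9\sigma_3,\\
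\sum_m\lambda_j\lambda_lq_m&=\sigma_2^2-3\sigma_1\sigma_3, &\sum_m\lambda_j^2\lambda_l^2q_m&=\sigma_2^3-4\sigma_1\sigma_2\sigma_3+9\sigma_3^2 .
\end{align*}
They give
\begin{align*}
T_0&=\sigma_3^2(\sigma_1^2-3\sigma_2)-2x\sigma_3(\sigma_2^2-3\sigma_1\sigma_3)+x^2(\sigma_2^3-4\sigma_1\sigma_2\sigma_3+9\sigma_3^2),\\
T_1&=\sigma_3^2(\sigma_1^3-4\sigma_1\sigma_2+9\sigma_3)-2x\sigma_3^2(\sigma_1^2-3\sigma_2)+x^2\sigma_3(\sigma_2^2-3\sigma_1\sigma_3).
\end{align*}
Finally substitute $\sigma_1=-x$, $\sigma_3=y_k$ and $x\sigma_2=s-y_k$.
\end{proof}

\subsection{The cut-off argument}

Let $[t_{\min},t_{\max}]$ be the range of $t$, and put $\Omega=\{t_{\min}<t<t_{\max}\}$. This is a nonempty open subset of $M^4$.

\begin{lemma}\label{lem:cutoff}
The principal curvatures are distinct on $\Omega$. Suppose that the weights of Definition \ref{def:Y} satisfy $W_{ij}<0$ at every point where $\lambda_i=\lambda_j$, $i\ne j$. Then $\diver Y$ cannot be positive everywhere on $\Omega$.
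\end{lemma}

\begin{proof}
\textbf{Step 1: multiple roots.} Suppose that for $t=t_*$ the polynomial \eqref{eq:p} equals $(z-z_0)^r\zeta(z)$, with $r\ge2$ and $\zeta(z_0)\ne0$. Note that $z_0\neq0$, because $\K\neq 0$. As $t\to t_*$, the $r$ roots near $z_0$ satisfy
\[
(z-z_0)^r=-(t-t_*)\,\frac{z_0^2}{\zeta(z_0)}\,(1+o(1)).
\]
For small $t-t_*\neq0$ they can all be real only if
\begin{equation}\label{eq:side}
r=2\qquad\text{and}\qquad (t-t_*)\,\zeta(z_0)<0 .
\end{equation}
So multiple roots are double, and they can occur only for $t_*\in\{t_{\min},t_{\max}\}$. In particular $Y$ is smooth on $\Omega$.

\textbf{Step 2: a one-sided bound.} By \eqref{eq:F},
\[
Y=\sum_k\xi_kt_ke_k,\qquad \xi_k=\sum_{j\ne k}\frac{W_{kj}\lambda_j^2}{(\lambda_j-\lambda_k)p'(\lambda_j)} .
\]
Let $t_*$ be an endpoint. We claim that, for $t\in(t_{\min},t_{\max})$ near $t_*$,
\begin{equation}\label{eq:onesided}
\sgn(t-t_*)\,\xi_k\ge-C .
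\end{equation}
The $j$th term of $\xi_k$ is bounded if $\lambda_j$ tends to a simple root.

Suppose that $\lambda_j$ and $\lambda_l$ tend to a double root, with $j,l\ne k$, and let $m$ be the remaining index. Their two terms add up to
\[
\frac{G(\lambda_j,\lambda_l)-G(\lambda_l,\lambda_j)}{\lambda_j-\lambda_l},\qquad
G(y,z)=\frac{w(z,\lambda_m)\,y^2}{(y-\lambda_k)^2(y-\lambda_m)} .
\]
This is bounded, because $\lambda_k$ and $\lambda_m$ stay away from that double root.

Finally, suppose that $\lambda_j$ and $\lambda_k$ tend to a double root $z_0$. The $j$th term is then
\[
\frac{W_{kj}\lambda_j^2}{(\lambda_j-\lambda_k)^2\,(\zeta(z_0)+o(1))}.
\]
Since $W_{kj}<0$ near $t_*$, \eqref{eq:side} shows that it has the sign of $t-t_*$. This proves \eqref{eq:onesided}.

\textbf{Step 3: integration.} Choose a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. For small $\eps>0$ put
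\[
\eta_\eps(t)=\eta\Big(\frac{t-t_{\min}}\eps\Big)\,\eta\Big(\frac{t_{\max}-t}\eps\Big).
\]
Near an endpoint $t_*$ we have $0\le\sgn(t-t_*)\,\eta_\eps'\le C/\eps$. We also have $|\nabla t|^2\le C|t-t_*|$, since $|t-t_*|$ is a smooth nonnegative function on a closed manifold. The divergence theorem and \eqref{eq:onesided} give
\[
\int_\Omega\eta_\eps\diver Y=-\int_\Omega\eta_\eps'\sum_k\xi_kt_k^2\le C\sum_{t_*}\operatorname{vol}\{0<|t-t_*|<\eps\}.
\]
The right side tends to $0$ with $\eps$. If $\diver Y>0$ on $\Omega$, the left side is positive and does not decrease as $\eps$ decreases. This is a contradiction.
\end{proof}

\subsection{The choice of weights}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In each of the cases below we find a weight that contradicts Lemma \ref{lem:cutoff}. The divergences are computed from Lemmas \ref{lem:divY} and \ref{lem:Q}. We shall use that, if $\lambda_i=\lambda_j=z_0$ and $\lambda_l,\lambda_m$ are the other principal curvatures, minimality gives
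\begin{equation}\label{eq:double}
s=-\tfrac12z_0(\lambda_l-\lambda_m)^2 .
\end{equation}

\smallskip
\noindent\textbf{Case I: $\K<0$.} Choose the normal so that the principal curvatures are $a+b+c$, $-a$, $-b$, $-c$, with $a,b,c>0$. Then
\[
s=(a+b+c)(ab+bc+ca)-abc\ge8abc>0 .
\]
Since $y_1=-abc$ and $y_k>0$ for $k>1$, we have $s+8y_k\ge0$ for all $k$. Take $w=yz$. Then
\[
\diver Y=\frac S2-6\K-\frac{\K s}{\mathscr D}\sum_k(s+8y_k)\,t_k^2>0 .
\]
Only negative principal curvatures can coincide. When $\lambda_i=\lambda_j$, the weight $W_{ij}$ is therefore the product of $\lambda_1$ and a negative number.

\smallskip
\noindent\textbf{Case II: $\K>0$ and $s\ne0$.} Choose the normal so that $s>0$. Take $w=-(y+z)$, so that $W_{ij}=\lambda_i+\lambda_j$. Then
\[
\diver Y=3s+\frac s{\mathscr D}\sum_k\big(4\K\lambda_k^2+(s-2y_k)^2+8y_k^2\big)t_k^2>0 .
\]
If $\lambda_i=\lambda_j=z_0$, then $z_0<0$ by \eqref{eq:double}, and so $W_{ij}=2z_0<0$.

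\smallskip
\noindent\textbf{Case III: $\K>0$, $s=0$ and $\K\ne1$.} Now every $Q_k$ vanishes. Take $w=(\K-1)(1-yz)$. Then
\[
\diver Y=6(\K-1)^2>0 .
\]
If $\lambda_i=\lambda_j=z_0$, then \eqref{eq:double} gives $\lambda_l=\lambda_m=-z_0$. Hence $W_{ij}=(\K-1)(1-\sqrt{\K})<0$.

\smallskip
The only remaining possibility is $s=0$ and $\K=1$.
\end{proof}

\section{Rigidity at an extremum of the scalar curvature}\label{sec:local}

In this section we consider minimal hypersurfaces of $\Sp^5(1)$ with $f_3=0$ and $\K=1$. They need not be closed. Their principal curvatures are $\pm\lambda$, $\pm1/\lambda$, so $S\ge4$, and the principal curvatures are distinct where $S>4$.

\begin{theorem}\label{thm:local}
Let $M$ and $M'$ be minimal hypersurfaces of $\Sp^5(1)$ with $f_3=0$ and $\K=1$. Suppose that $P\in M$ and $P'\in M'$ are local extremum points of $S$, and that $S(P)=S(P')>4$. Then an isometry of $\Sp^5(1)$ maps a neighborhood of $P$ in $M$ onto a neighborhood of $P'$ in $M'$.
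\end{theorem}

The proof has three steps: (i) the Gauss equation gives algebraic relations among the $h_{ijk}$; (ii) at an extremum of $S$, these determine the first two derivatives of the second fundamental form; (iii) those derivatives determine the hypersurface.

\subsection{Algebraic relations}

Where $S>4$ we can write $\lambda_i=\cot\theta_i$, with
\[
(\theta_1,\theta_2,\theta_3,\theta_4)=\big(\theta,\ \tfrac\pi2-\theta,\ \tfrac\pi2+\theta,\ \pi-\theta\big),\qquad 0<\theta<\tfrac\pi4 .
\]
Here $S$ is a strictly decreasing function of $\theta$. Also $d\theta_i=\epsilon_i\,d\theta$, where $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,-1,1,-1)$.

We use the metric induced by the Gauss map into the complex quadric; compare \cite{LMVVW}. The formulas we need are derived below. Put
\[
\eta_i=\frac{\omega_i}{\sin\theta_i},\qquad E_i=\sin\theta_i\,e_i,\qquad c_{ijk}=-\sin\theta_i\sin\theta_j\sin\theta_k\,h_{ijk},
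\]
and $C_{ij}=\sum_kc_{ijk}\eta_k$. By \eqref{eq:hijk}, $C_{ii}=d\theta_i$, and $C_{ij}=\sin(\theta_i-\theta_j)\,\omega_{ij}$ for $i\ne j$. Thus
\[
c_{iik}=\epsilon_iu_k,\qquad\text{where }u_k=E_k(\theta).
\]
For $\{i,j,k,m\}=\{1,2,3,4\}$ we write $X_m=c_{ijk}$.

Let $\chi_{ij}=\cot(\theta_i-\theta_j)$ for $i\neq j$, and $\chi_{ii}=0$. With $a=\tan2\theta$, $b=\cot2\theta$ and $\kappa=a+b=2/\sin4\theta$, the skew-symmetric matrix $\chi$ is given by
\[
\chi_{21}=\chi_{43}=a,\qquad \chi_{32}=\chi_{14}=b,\qquad \chi_{13}=\chi_{24}=0 .
\]

The first two equations of \eqref{eq:structure} give $d\eta_i=\sum_j\varpi_{ij}\wedge\eta_j$, where $\varpi_{ij}=\chi_{ij}C_{ij}$. So the $\varpi_{ij}$ are the connection forms of the metric $\sum_i\eta_i^2$. For distinct $i,j,m$ we have
\[
\frac{\sin(\theta_i-\theta_j)}{\sin(\theta_i-\theta_m)\sin(\theta_m-\theta_j)}=\chi_{im}+\chi_{mj}.
\]
Hence the last equation of \eqref{eq:structure} becomes
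\[
dC_{ij}=\sum_m(\varpi_{im}\wedge C_{mj}+C_{im}\wedge\varpi_{mj})-\tfrac12\sin2(\theta_i-\theta_j)\,\eta_i\wedge\eta_j .
\]
The covariant derivative of $c_{ijk}$ in this metric is
\begin{equation}\label{eq:cov}
c_{ijk;l}=E_l(c_{ijk})+\sum_m\big(\chi_{mi}c_{mil}c_{mjk}+\chi_{mj}c_{mjl}c_{mik}+\chi_{mk}c_{mkl}c_{mij}\big).
\end{equation}
The formula for $dC_{ij}$ says that $c_{ijk;l}$ is symmetric in all four indices, except that
\begin{equation}\label{eq:comm}
c_{iij;j}-c_{jji;i}=\tfrac12\sin2(\theta_i-\theta_j).
\end{equation}
If $u_{kl}$ denotes the Hessian of $\theta$ in the same metric, then
\begin{equation}\label{eq:ciik}
c_{iik;l}=\epsilon_iu_{kl}+2\sum_m\chi_{mi}c_{mik}c_{mil}.
\end{equation}

\begin{lemma}\label{lem:Gamma}
The functions $\Gamma_i=X_i^2-u_i^2$ satisfy
\begin{equation}\label{eq:Gamma}
\Gamma_1=\Gamma_3,\qquad\Gamma_2=\Gamma_4,\qquad\Gamma_1+\Gamma_2=\kappa^{-2}.
\end{equation}
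\end{lemma}

\begin{proof}
Substituting \eqref{eq:ciik} into \eqref{eq:comm} gives six equations:
\begin{equation}\label{eq:six}
\begin{aligned}
u_{11}+u_{22}&=-\kappa^{-1}-2a(u_1^2+u_2^2)+2b(X_3^2+X_4^2),\\
u_{33}+u_{44}&=-\kappa^{-1}-2a(u_3^2+u_4^2)+2b(X_1^2+X_2^2),\\
u_{22}+u_{33}&=\kappa^{-1}+2b(u_2^2+u_3^2)-2a(X_1^2+X_4^2),\\
u_{11}+u_{44}&=\kappa^{-1}+2b(u_1^2+u_4^2)-2a(X_2^2+X_3^2),\\
u_{11}-u_{33}&=2\kappa(X_4^2-X_2^2),\\
u_{22}-u_{44}&=2\kappa(X_3^2-X_1^2).
\end{aligned}
\end{equation}
The first four equations give two expressions for $u_{11}-u_{33}$ and two for $u_{22}-u_{44}$. Comparing them with the last two equations, we find
\begin{align*}
a\Gamma_1+b\Gamma_3+\kappa\Gamma_2&=\kappa^{-1}=a\Gamma_3+b\Gamma_1+\kappa\Gamma_4,\\
a\Gamma_2+b\Gamma_4+\kappa\Gamma_1&=\kappa^{-1}=a\Gamma_4+b\Gamma_2+\kappa\Gamma_3 .
\end{align*}
Thus
\[
\kappa(\Gamma_2-\Gamma_4)=(b-a)(\Gamma_1-\Gamma_3),\qquad \kappa(\Gamma_1-\Gamma_3)=(b-a)(\Gamma_2-\Gamma_4).
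\]
As $\kappa>|b-a|$, both differences vanish, and \eqref{eq:Gamma} follows.
\end{proof}

\subsection{The derivatives at an extremum}

\begin{lemma}\label{lem:jet}
Let $P$ be a local extremum point of $S$ with $S(P)>4$. The unit normal and the principal frame can be chosen so that, at $P$,
\[
u_i=0,\qquad X_1=X_3=0,\qquad X_2=X_4=\kappa^{-1},\qquad dX_i=0,
\]
\[
u_{22}=u_{24}=u_{44}=(b-a)\kappa^{-2},
\]
and all $u_{kl}$ with an index equal to $1$ or $3$ vanish.
\end{lemma}

\begin{proof}
All quantities are evaluated at $P$. There $u_i=0$, $d\kappa=0$, and the matrix $(u_{kl})$ is semidefinite. By \eqref{eq:Gamma}, we may write
\[
X_1^2=X_3^2=\mu_1,\qquad X_2^2=X_4^2=\mu_2,\qquad \mu_1+\mu_2=\kappa^{-2}.
\]
Then \eqref{eq:six} gives
\begin{equation}\label{eq:diag}
u_{11}=u_{33},\qquad u_{22}=u_{44},\qquad u_{11}+u_{22}=(b-a)(\mu_1+\mu_2).
\end{equation}

\textbf{Step 1: the derivatives of the $X_m$.} Let $\{i,k,l,m\}=\{1,2,3,4\}$. In \eqref{eq:cov} for $c_{ikl;m}$, every term of the sum contains some $u_j$ as a factor. So $c_{ikl;m}=E_m(X_m)$, and by symmetry this number $Z$ is independent of $m$. Next, \eqref{eq:cov} and \eqref{eq:ciik} give
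\[
c_{ikl;i}=E_i(X_m)+(\chi_{mk}+\chi_{ml})X_kX_l,\qquad c_{iik;l}=\epsilon_iu_{kl}+2\chi_{mi}X_kX_l .
\]
These two quantities are equal. Writing out the resulting equations, we obtain
\begin{equation}\label{eq:EX}
\begin{aligned}
E_3(X_4)=-E_4(X_3)&=u_{12}+(2a+b)X_1X_2,\\
E_1(X_2)=-E_2(X_1)&=u_{34}+(2a+b)X_3X_4,\\
E_4(X_1)=-E_1(X_4)&=-u_{23}+(a+2b)X_2X_3,\\
E_2(X_3)=-E_3(X_2)&=-u_{14}+(a+2b)X_1X_4,\\
E_2(X_4)=E_4(X_2)&=-u_{13}+(b-a)X_1X_3,\\
E_1(X_3)=E_3(X_1)&=u_{24}-(b-a)X_2X_4 .
\end{aligned}
\end{equation}

Let $i$ be odd and $m$ even. Differentiating $\Gamma_i+\Gamma_m=\kappa^{-2}$ along $E_i$ and along $E_m$ gives
\[
X_iZ+X_mE_i(X_m)=0,\qquad X_mZ-X_iE_i(X_m)=0 .
\]
Since $X_i^2+X_m^2>0$, we get $Z=E_i(X_m)=0$. So the first four lines of \eqref{eq:EX} vanish. Differentiating $\Gamma_2=\Gamma_4$ along $E_2$ and $\Gamma_1=\Gamma_3$ along $E_1$ now gives
\begin{equation}\label{eq:opp}
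X_4E_2(X_4)=0,\qquad X_3E_1(X_3)=0 .
\end{equation}

\textbf{Step 2: $\mu_1\mu_2=0$.} Suppose not. By \eqref{eq:EX} and \eqref{eq:opp},
\[
|u_{13}|=|b-a|\mu_1,\qquad |u_{24}|=|b-a|\mu_2,\qquad u_{12}^2=(2a+b)^2\mu_1\mu_2 .
\]
Semidefiniteness and \eqref{eq:diag} imply
\[
|u_{11}|\ge|u_{13}|,\qquad |u_{22}|\ge|u_{24}|,\qquad |u_{11}|+|u_{22}|=|b-a|(\mu_1+\mu_2).
\]
Both inequalities must therefore be equalities. Then
\[
(2a+b)^2\mu_1\mu_2=u_{12}^2\le u_{11}u_{22}=(b-a)^2\mu_1\mu_2,
\]
which is impossible because $a,b>0$.

\textbf{Step 3: the remaining derivatives.} Reversing the normal preserves $\theta$ and replaces the index $i$ by $5-i$. So we may assume that $\mu_1=0$. After changing the signs of $e_2$ and $e_4$ if necessary, $X_2=X_4=\kappa^{-1}$.

By \eqref{eq:EX} and \eqref{eq:opp}, $u_{12}=u_{23}=u_{34}=u_{14}=u_{13}=0$ and $dX_2=dX_4=0$. With $v=u_{24}-(b-a)\kappa^{-2}$, we also have
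\[
dX_1=v\,\eta_3,\qquad dX_3=v\,\eta_1,\qquad du_1=u_{11}\eta_1,\qquad du_3=u_{11}\eta_3 .
\]
The four functions $X_1,X_3,u_1,u_3$ vanish at $P$. The second-order part of the identity $\Gamma_1=\Gamma_3$ is therefore
\[
v^2\eta_3^2-u_{11}^2\eta_1^2=v^2\eta_1^2-u_{11}^2\eta_3^2 .
\]
Hence $v=u_{11}=0$, and \eqref{eq:diag} gives the remaining values.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose normals and frames at $P$ and $P'$ as in Lemma \ref{lem:jet}. Move $M$ by an isometry of $\Sp^5(1)$ so that the points, normals and frames coincide.

The $h_{ijk}$ and the connection forms are universal expressions in $\theta$, $u_i$, $X_i$ and the coframe. By Lemma \ref{lem:jet}, the second fundamental forms of $M$ and $M'$ then agree at $P$ together with their first two covariant derivatives. Take normal coordinates $(y_1,\dots,y_5)$ of the sphere at $P$, adapted to $e_1,\dots,e_4$ and the normal. The two hypersurfaces are graphs over $y=(y_1,\dots,y_4)$, and their graph functions have the same $4$-jet at $0$. These functions are real analytic, by minimality. If they differ near $0$, their difference is
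\[
R(y)+O(|y|^{r+1}),
\]
where $R\ne0$ is a homogeneous polynomial of degree $r\ge5$.

We compare the two hypersurfaces over the same point $y$, marking the quantities of $M'$ with a prime. Since the principal curvatures are simple, they and the principal frames depend smoothly on the $2$-jet of the graph. Therefore
\[
\lambda_i-\lambda_i'=\partial_i^2R+O(|y|^{r-1}),\qquad
h_{ijk}-h_{ijk}'=\partial_i\partial_j\partial_kR+O(|y|^{r-2}).
\]
Put $D_i=\sin\theta_i(P)\,\partial_i$. The relations $\theta_i-\theta_i'=\epsilon_i(\theta-\theta')$ give
\begin{equation}\label{eq:lin1}
D_1^2R=-D_2^2R=D_3^2R=-D_4^2R .
\end{equation}
Next subtract the identities $\Gamma_1+\Gamma_2=\kappa^{-2}$ for $M$ and $M'$, and do the same with $\Gamma_1+\Gamma_4=\kappa^{-2}$. At $P$ the functions $X_1$ and $u_i$ vanish, while $X_2$ and $X_4$ do not. The terms of degree $r-3$ thus give
\begin{equation}\label{eq:lin2}
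D_1D_3D_4R=0,\qquad D_1D_2D_3R=0 .
\end{equation}

Let $L=D_1^2$. Applying one more $D_k$ to \eqref{eq:lin2} and using \eqref{eq:lin1}, we obtain
\[
LD_iD_jR=0\qquad\text{whenever } i\ne j \text{ and }\{i,j\}\ne\{2,4\}.
\]
By \eqref{eq:lin1}, every monomial of degree five in the $D_i$ acts on $R$ either as $\pm L^2D_i$ or as $\pm LD_iD_jD_k$ with $i,j,k$ distinct. In the first case, choose $j\neq i$ with $\{i,j\}\ne\{2,4\}$; then $L^2D_iR=\pm D_jLD_iD_jR=0$. In the second case, the triple contains a pair other than $\{2,4\}$, so the result is again zero.

All fifth derivatives of $R$ therefore vanish, which contradicts $R\ne0$ and $r\ge5$. So the two graphs coincide near $P$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The hypersurfaces in (1)--(3) have constant principal curvatures. Those in (4) have all the stated properties by Section \ref{sec:ex}, in particular by Lemma \ref{lem:period}. Conversely, let $M^4$ be closed, connected, oriented and minimal, with constant $f_3$ and constant $\K$.

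\subsection*{Case I: $S$ is constant}
By \eqref{eq:p}, all the principal curvatures are constant. The classification of isoparametric hypersurfaces of $\Sp^5(1)$ (see \cite{CR}) shows that the minimal ones are exactly those in (1)--(3).

\subsection*{Case II: $S$ is not constant}
Theorem \ref{thm:global} gives $f_3=0$ and $\K=1$. Let $P$ be a maximum point of $S$. Since $S\ge4$ and $S$ is not constant, $S(P)>4$. Define $\varrho_0\in(0,\pi/2)$ and $c\in(0,\frac12]$ by
\[
4+8\tan^2\varrho_0=S(P),\qquad c=\sin\varrho_0\cos\varrho_0 .
\]
The profile curve of $M_c$ is tangent to the circle $\varrho=\varrho_0$. By \eqref{eq:Sc}, at a point $P'$ over the point of tangency, the function $S$ of $M_c$ attains an extreme value, and this value is $S(P)$. By Theorem \ref{thm:local}, after an isometry of $\Sp^5(1)$ the hypersurfaces $M^4$ and $M_c$ coincide near $P$.

Both hypersurfaces are complete and real analytic. The local isometry between them therefore extends to an isometry of their universal covers \cite[Chapter VI, \S6]{KN}. Under this identification the two immersions agree on an open set, hence everywhere. So $M^4$ and $M_c$ have the same image, and $c<\frac12$ because $S$ is not constant.

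If $\Phi(c)\notin\pi\mathbb Q$, the image of $M_c$ is dense in a nonempty open subset of $\Sp^5(1)$. This is impossible, since the image of $M^4$ is compact and has measure zero. Hence $\Phi(c)\in\pi\mathbb Q$, and $M^4$ is as in (4).

\medskip
This proves Theorem \ref{thm:main}. Corollary \ref{cor} follows from it together with Theorems \ref{thm:HXZ} and \ref{thm:DK}. \qed

\end{document}
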